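# AFFINE MARKOV SEMIGROUPS WITHOUT CONTINUITY ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of finite-dimensional affine Markov semigroups when nothing, not even measurability, is assumed about their dependence on time. On any closed state space, a nondegenerate affine semigroup is a regular one composed with a possibly discontinuous group of its symmetries. On $\mathbb R_+^m\times\mathbb R^n$ we classify all affine semigroups in the sense of Duffie, Filipović and Schachermayer, degenerate ones included. We also describe all skew convolution semigroups associated with a regular homogeneous affine semigroup. Along the way we prove that a stochastically continuous affine semigroup on any closed state space is Feller, which answers a question of Cuchiero and Teichmann.

*AMS subject classifications.* Primary 60J35; secondary 60J25, 60J80, 39B52.

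*Key words and phrases.* Affine process, skew convolution semigroup, regularity, automatic continuity, Feller property, entrance law.

## 1. Introduction

A Markov semigroup is *affine* when the characteristic functions of its transition laws are exponential-affine in the starting point. Duffie, Filipović and Schachermayer [5] classified these semigroups on $\mathbb R_+^m\times\mathbb R^n$ under the assumption of *regularity*, that is, stochastic continuity together with differentiability at time zero. Some assumption of this kind is needed for their conclusion. A process may be sent instantly to a fixed state, as in [5], Remark 2.11. It may also be translated by a discontinuous additive function of time, as in [4], Section 3. Dawson and Li [4] took up the problem of describing all affine semigroups, regular or not. On the half plane $\mathbb R_+\times\mathbb R$ they proved that a stochastically continuous skew convolution semigroup is regular exactly when its drift coefficient is absolutely continuous. They also derived regularity from stochastic continuity and conditions on first moments.

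Keller-Ressel, Schachermayer and Teichmann [8] removed the moment conditions on $\mathbb R_+^m\times\mathbb R^n$, extending the theorem of Kawazu and Watanabe [7] for the half line. General state spaces were treated by the same three authors [9] and by Cuchiero and Teichmann [3]. All of these results assume stochastic continuity. Keller-Ressel, Schmidt and Wardenga [10] allow fixed times of discontinuity in a time-inhomogeneous setting. They assume instead that the process is a semimartingale, that its supports are large, and that its exponents are càdlàg and of finite variation in time. The Feller property is known on $\mathbb R_+^m\times\mathbb R^n$ [5, 8], on proper convex cones [1, 2] and on certain other convex sets [13]. For general state spaces it is posed as an open question in [3], and we know of no later solution.

Our aim is to drop every assumption on the time dependence. We show that the two examples above illustrate the only two sources of irregularity. On a closed convex set $D$, every affine semigroup in the sense of [4, 5] has the form
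$$P_t=K\,g_t\,R_t\,L,\qquad t>0. \tag{1.1}$$
Here $(R_t)$ is a regular affine semigroup on a second state space $E$, and $(g_t)$ is a one-parameter group of affine automorphisms of $E$ commuting with it. The affine kernels $K$ and $L$ lead from $D$ to $E$ and back, and $LK=I$ (Theorem 5.2). If the semigroup is measurable in time, the factor $g_t$ can be omitted. If $D=\mathbb R_+^m\times\mathbb R^n$, then $E$ is of the same type and (1.1) is necessary and sufficient (Theorem 6.1). This completes the characterization begun in [4]. Theorem 6.2 removes both continuity hypotheses from [4], Theorem 3.1.

The argument rests on two results that hold on every closed state space and under the wider definition of [3, 8, 9], which lets characteristic functions vanish. The first is the Feller property (Theorem 3.1). The second concerns semigroups that, at one positive time, distinguish starting points and are not confined to a hyperplane. These are exactly the semigroups $R_tg_t$ (Theorem 4.1). For degenerate semigroups we use the narrower definition of [4, 5], for a reason shown in Example 5.2. If such a semigroup lives on a nonconvex set, we obtain (1.1) with an exit law in place of $R_tL$ (Theorem 5.1).

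Formula (1.1) is an analogue of the classical description of nonstandard transition matrices of Markov chains; see Doob [14]. Our proofs adapt the category and successive approximation steps of the open mapping theorem, and the doubling method of Hyers [6]. The idea of closing an entrance law by the Feller property comes from the proof of [4], Theorem 3.1.

NOTATION. A *state space* is a closed set $D\subseteq\mathbb R^d$, $d\ge0$, with affine hull $\mathbb R^d$. A *frame* is a family of $d+1$ affinely independent points $x_0,\dots,x_d$ of $D$. The corresponding barycentric coordinates are $\lambda_j(x)$. A *centred ball* is an open ball about the origin with radius in $(0,\infty]$. We put $e_w(x)=e^{\langle w,x\rangle}$ for $w\in\mathbb C^d$.

Kernels are sub-Markov, and measures converge weakly unless we say otherwise. We write $\hat K(x,u)=Ke_{iu}(x)$ and $KH(x,\cdot)=\int K(x,dy)H(y,\cdot)$. A map $g$ is identified with the kernel $\delta_{g(x)}$, and $I$ is the identity. The group of affine bijections of $\mathbb R^d$ mapping $D$ onto $D$ is $\operatorname{Aut}(D)$.

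The weakly continuous kernels between two state spaces carry the topology of locally uniform convergence, which is separable and metrizable. Thus $K_n\to K$ means that $K_n(x_n,\cdot)\to K(x,\cdot)$ whenever $x_n\to x$. In that case $K_nf\to Kf$ boundedly and locally uniformly for bounded continuous $f$, so composition is jointly continuous. A sequence $(K_n)$ is *locally tight* if $\{K_n(x,\cdot):n\ge1,\ x\in C\}$ is tight for every compact $C$.

## 2. Affine kernels

This section contains the definitions and some elementary lemmas. Their common theme is that an affine kernel is controlled by its values on a frame.

**DEFINITION 2.1.** A kernel $K$ from a state space $D$ to a state space $D'$ is *affine* if, for some functions $\Phi$ and $\psi$ with $\Phi(0)\ne0$,
$$\hat K(x,u)=\Phi(u)\exp\langle x,\psi(u)\rangle\qquad\text{for all }x\in D\text{ and all real }u. \tag{2.1}$$
It is *zero-free* if $\Phi$ never vanishes. A kernel is *injective* if the map $x\mapsto K(x,\cdot)$ is. It is *full* if the union of the supports of the measures $K(x,\cdot)$ contains a frame of $D'$.

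By Lévy's continuity theorem, affine kernels are weakly continuous. Let $U_c$ be the set of $w\in\mathbb C^d$ with $|e_w|\le c$ on $D$, and let $U=\bigcup_cU_c$.

**DEFINITION 2.2.** An *affine semigroup* on $D$ is a family $(P_t)_{t>0}$ of affine kernels from $D$ to $D$ with $P_sP_t=P_{s+t}$. We set $P_0=I$. The semigroup is *zero-free* if every $P_t$ is. It is *measurable* if $t\mapsto P_tf(x)$ is Lebesgue measurable for all $x$ and all bounded continuous $f$. It is *regular* if $t\mapsto P_t(x,\cdot)$ is continuous on $[0,\infty)$ for each $x$ and
$$\lim_{t\downarrow0}t^{-1}[P_te_w(x)-e_w(x)]=\eta_w(x)e_w(x),\qquad x\in D,\ w\in U, \tag{2.2}$$
where $\eta_w$ is a complex affine function depending continuously on $w\in U_c$ for each $c$.

Let $K$ be affine and let $B$ be a centred ball on which $\Phi$ has no zero. Such balls exist, because $\Phi$ has the same zeros as $\hat K(x,\cdot)$. We denote by $\ell_K(x,\cdot)$ the continuous logarithm of $\hat K(x,\cdot)$ on $B$ that is real at the origin.

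**LEMMA 2.1.** *For every frame, $\ell_K(x,u)=\sum_j\lambda_j(x)\ell_K(x_j,u)$ on $D\times B$.*

PROOF. Fix $x$. By (2.1), the difference of the two sides takes its values in the countable set $2\pi i(\mathbb Z+\sum_j\lambda_j(x)\mathbb Z)$. It is continuous in $u$, hence constant, and it is real at $u=0$. □

Thus $\ell_K(x,u)=\phi(u)+\langle x,\psi(u)\rangle$ with $\phi$ and $\psi$ continuous on $B$. From now on $\psi$ denotes this version. The affine semigroups of [4, 5] are zero-free, while those of [3, 8, 9] need not be.

**LEMMA 2.2.** *Let $K_n$ be affine kernels from $D$ to $D'$ and let $(x_j)$ be a frame. Suppose that $x_{j,n}\to x_j$ in $D$ and $K_n(x_{j,n},\cdot)\to\nu_j\ne0$ for each $j$. Then:*

(a) *If no $\hat\nu_j$ vanishes on the centred ball $B$, then $\ell_{K_n}(x,u)\to\sum_j\lambda_j(x)\log\hat\nu_j(u)$ uniformly on compact subsets of $D\times B$.*

(b) *The sequence $(K_n)$ is locally tight.*

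(c) *If $\nu_j=\delta_{y_j}$ for all $j$, and $g$ is the affine map with $g(x_j)=y_j$, then $g(D)\subseteq D'$ and $K_n\to g$.*

PROOF. The functions $\hat K_n(x_{j,n},\cdot)$ converge locally uniformly. So on each compact ball in $B$ about the origin, their continuous logarithms are eventually defined and converge uniformly. For large $n$ the points $x_{j,n}$ form a frame, whose barycentric coordinates tend to $\lambda_j$. Lemma 2.1 now gives (a).

Let $n_k\to\infty$ and $z_k\to z$ in $D$. By (a), the characteristic functions of $K_{n_k}(z_k,\cdot)$ converge near the origin to a continuous function, so these measures are tight. Since each $K_n$ is continuous, (b) follows. Part (c) follows from (a), with $B$ the whole space, and Lévy's theorem. □

**LEMMA 2.3.** *Let $\mu_n\to\mu$ be finite measures on $D$, and let $F_n\ge0$ be Borel functions with $\mu_n(F_n)\to0$. For each $y\in\operatorname{supp}\mu$ there are points $y_n\to y$ of $D$ with $F_n(y_n)\to0$.*

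PROOF. Every open neighbourhood $O$ of $y$ satisfies $\liminf\mu_n(O)>0$, so $\inf_OF_n\to0$. A diagonal choice gives the points. □

**LEMMA 2.4.** *Let $\mu_n\to\mu$ be finite measures on $D$, where $\operatorname{supp}\mu$ contains a frame. Let $K_n$ be affine kernels from $D$ to $D'$ with $K_n1\to1$ locally uniformly. If $(\mu_nK_n)$ is tight, then $(K_n)$ has a locally tight subsequence.*

PROOF. There is a Borel function $V\ge0$, tending to infinity at infinity, with $\sup_n\mu_nK_nV<\infty$. Choose compact neighbourhoods $O_j$ of the points of a frame in $\operatorname{supp}\mu$, so small that any choice of one point from each is a frame. Since $\liminf\mu_n(O_j)>0$, there are $y_{j,n}\in O_j$ with $\limsup K_nV(y_{j,n})<\infty$. Along a subsequence the points $y_{j,n}$ converge, and the measures $K_n(y_{j,n},\cdot)$ converge to probability measures. Apply Lemma 2.2(b). □

## 3. The Feller property

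We first give a criterion for a single affine kernel to preserve functions vanishing at infinity. It uses nothing about the shape of the state space.

**PROPOSITION 3.1.** *Let $K$ be an affine kernel from $D$ to $D'$, with $\ell_K(x,u)=\phi(u)+\langle x,\psi(u)\rangle$ on a centred ball $B$. Suppose that no nonzero $v\in\mathbb R^d$ satisfies $\langle v,\psi\rangle\equiv0$ on $B$. Then $K$ maps $C_0(D')$ into $C_0(D)$.*

PROOF. Suppose not. Then there are points $x_n\in D$ with $|x_n|\to\infty$, a compact set $C$ and $\varepsilon>0$ such that $\mu_n:=K(x_n,\cdot)$ satisfies $\mu_n(C)\ge\varepsilon$.

We first show that a subsequence of $(\mu_n)$ is tight. Let $\sigma_n$ be the convolution of $\mu_n$ with its reflection, and put $a=\operatorname{Re}\psi$. On $B$,
$$\hat\sigma_n=\exp\{2\operatorname{Re}\phi+2\langle x_n,a\rangle\}\le1. \tag{3.1}$$
We may assume that $\sigma_n\to\sigma$ vaguely. Since $\sigma_n(C-C)\ge\varepsilon^2$, we have $\sigma\ne0$. Hence $\hat\sigma>0$ on a bounded centred ball $B_0\subseteq B$. Fourier transforms of integrable functions vanish at infinity, so
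$$\int_O\hat\sigma_n\,du\to\int_O\hat\sigma\,du\qquad\text{for every open }O\subseteq B_0. \tag{3.2}$$

Let $x_n'$ be the orthogonal projection of $x_n$ onto the span $W$ of $a(B_0)$. Suppose that, along a subsequence, $|x_n'|\to\infty$ and $x_n'/|x_n'|\to v\in W$. By (3.1), $\langle v,a\rangle\le0$ on $B_0$, and $\hat\sigma_n\to0$ on the open set where the inequality is strict. That set is empty by (3.2). So the unit vector $v$ is orthogonal to $W$, which is absurd.

Therefore $(x_n')$ is bounded. By (3.1) the functions $\hat\sigma_n$ are equicontinuous at the origin, so $(\sigma_n)$ is tight. With $c=\max_{\xi\in C}|\xi|$ we have
$$\varepsilon\,\mu_n(|\xi|>r+c)\le\sigma_n(|\xi|>r).$$
Thus $(\mu_n)$ is tight, and we may assume that $\mu_n\to\mu\ne0$.

Let $B_1$ be the largest centred ball in $B$ on which $\hat\mu$ has no zero. On $B_1$ we have $\phi+\langle x_n,\psi\rangle\to\log\hat\mu$. The functions $\langle z,\psi\rangle$ on $B_1$, with $z\in\mathbb R^d$, form a finite-dimensional space, and such a space is closed under pointwise limits. Hence $\hat\mu=\exp\{\phi+\langle z,\psi\rangle\}$ on $B_1$ for some $z$. If $B_1\ne B$, continuity shows that $\hat\mu$ has no zero on the closure of $B_1$, contrary to maximality. So $\langle x_n,\psi\rangle$ converges on all of $B$. Any limit point $v$ of $x_n/|x_n|$ then satisfies $\langle v,\psi\rangle\equiv0$ on $B$, a contradiction. □

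**THEOREM 3.1.** *Let $(P_t)$ be an affine semigroup on any state space $D$, and suppose that $P_t(x,\cdot)\to\delta_x$ as $t\downarrow0$ for every $x$. Then $(P_t)$ is a strongly continuous semigroup on $C_0(D)$. Moreover, $P_t\to I$ as $t\downarrow0$, and $P_t$ is injective and full for small $t$.*

PROOF. By Lemma 2.2, $P_t\to I$, and the exponents satisfy $\psi_t(u)\to iu$ locally uniformly. For small $t$, the kernel $P_t$ therefore satisfies the hypothesis of Proposition 3.1 on the unit ball. That hypothesis also implies injectivity. So $P_t$ preserves $C_0(D)$ for small $t$, and then for all $t$ by the semigroup law. For such a semigroup, pointwise convergence $P_tf\to f$ on $C_0(D)$ implies strong continuity ([11], Proposition III.2.4). Finally, for small $t$ the supports of the measures $P_t(x_j,\cdot)$ contain points close to a given frame $(x_j)$, so $P_t$ is full. □

The next statement is essentially the regularity theorem of [3, 9]. Those papers postulate (2.1) for complex arguments as well, so we include a proof under our definition. It is a variant of the stopped martingale argument of [9].

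**PROPOSITION 3.2.** *Under the assumptions of Theorem 3.1, the semigroup is regular.*

PROOF. Right continuity follows from $P_{t+h}=P_tP_h$. As $h\downarrow0$, the functions $P_{t-h}1$ decrease to a function $f\ge P_t1>0$. Their logarithms are affine, so the convergence is locally uniform. Hence $P_t1=P_hP_{t-h}1\to f$. So the total mass is left continuous. Together with the vague continuity given by Theorem 3.1, this proves weak continuity.

Fix $w=a+ib\in U$, a frame $(x_j)$, and a compact set $C\subseteq D$ containing all points of $D$ within distance one of the frame. Let $\Delta=\{z\in\mathbb C:\operatorname{Re}z\ge0,\ |z|\le2\}$. The functions $e_{za+ib}$, $z\in\Delta$, are uniformly bounded on $D$. Thus, as $h\downarrow0$,
$$P_he_{za+ib}(x)/e_{za+ib}(x)\to1\qquad\text{uniformly on }C\times\Delta.$$
For small $h$, the principal logarithm $\zeta_h(x,z)$ of this quotient is continuous on $\Delta$ and holomorphic inside. By Lemmas 2.1 and 2.2(a), the identity $\zeta_h(x,z)=\sum_j\lambda_j(x)\zeta_h(x_j,z)$ holds for imaginary $z\in\Delta$ when $h$ is small. By the reflection principle it holds on $\Delta$. Taking $z=1$, we obtain affine functions $\zeta_h\to0$ with $P_he_w=e_w\exp\zeta_h$ on $C$.

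Let $X$ be the càdlàg Feller process, and let all functions vanish at its cemetery. For $0<\varepsilon<1$, let $\tau$ be the minimum of $\varepsilon$ and the exit time from the closed $\varepsilon$-ball about $X_0$. Put $N=\lceil\tau/h\rceil$. Optional stopping gives
$$\mathbf E_{x_j}[e_w(X_{Nh})]-e_w(x_j)=\mathbf E_{x_j}\sum_{0\le n<N}[e_w(e^{\zeta_h}-1)](X_{nh}). \tag{3.3}$$
The left-hand sides form a vector $v_h$, which converges to $v=(\mathbf E_{x_j}[e_w(X_\tau)]-e_w(x_j))_j$. On complex affine functions $\zeta$ define linear maps
$$\Lambda_h\zeta=\Big(\mathbf E_{x_j}\,h\sum_{0\le n<N}(e_w\zeta)(X_{nh})\Big)_j,\qquad\Lambda\zeta=\Big(\mathbf E_{x_j}\int_0^\tau(e_w\zeta)(X_s)\,ds\Big)_j.$$
Then $\Lambda_h\to\Lambda$. As $\varepsilon\downarrow0$, we have $(\Lambda\zeta)_j/\mathbf E_{x_j}\tau\to e_w(x_j)\zeta(x_j)$ uniformly for bounded $w$ and $\zeta$. So one small $\varepsilon$ makes $\Lambda$ invertible for all $w$ in a given bounded set.

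Equation (3.3) reads $v_h=\Lambda_h(\zeta_h/h)+O(|\zeta_h|^2/h)$. Since $\zeta_h\to0$, it follows that $\zeta_h/h$ is bounded, and then that it converges to $\eta_w:=\Lambda^{-1}v$. As $C$ can be arbitrarily large, this proves (2.2). Both $\Lambda$ and $v$ are continuous in $w\in U_c$ by dominated convergence. □

## 4. Nondegenerate affine semigroups

We now remove the continuity assumption. Up to Theorem 4.1, we fix an affine semigroup $(P_t)$ on a state space $D$ that satisfies the following condition.

**HYPOTHESIS 4.1.** For some $t_0>0$, the kernel $P_{t_0}$ is injective and full.

Since $P_{t_0}=P_tP_{t_0-t}=P_{t_0-t}P_t$, the same is then true of $P_t$ for $0<t\le t_0$.

**LEMMA 4.1.** *Suppose that $0<s_n<t_n$, and that $P_{s_n}$ and $P_{t_n}$ both converge to $P_r$, where $0<r\le t_0$. Then $P_{t_n-s_n}\to I$.*

PROOF. Fix $x$ and put $T_n=P_{t_n-s_n}$, $\mu_n=P_{s_n}(x,\cdot)$ and $\mu=P_r(x,\cdot)$. Both $\mu_n$ and $\mu_nT_n$ tend to $\mu$. So the measures $\Gamma_n(dy,dz)=\mu_n(dy)T_n(y,dz)$ are tight, and every limit point $\Gamma$ has mass $\mu(1)$.

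Let $f$ be real, bounded and continuous. The functions $f_n=P_{s_n}f$ and $T_nf_n=P_{t_n}f$ both tend to $P_rf$, boundedly and locally uniformly. As $T_n1\le1$,
$$\int[f_n(z)-T_nf_n(y)]^2\,\Gamma_n(dy,dz)\le\mu_nT_n(f_n^2)-\mu_n((T_nf_n)^2)\to0.$$
Hence $P_rf(y)=P_rf(z)$ on the support of $\Gamma$, for every such $f$. By injectivity, $\Gamma$ is carried by the diagonal. It follows that $\mu_n(F_n)\to0$, where
$$F_n(y)=1-\int(1-|y-z|)^+\,T_n(y,dz).$$
By Lemma 2.3, each $y\in\operatorname{supp}\mu$ is the limit of points $y_n$ with $T_n(y_n,\cdot)\to\delta_y$. Since $x$ was arbitrary and $P_r$ is full, this holds for all $y$ in some frame. Lemma 2.2(c) completes the proof. □

**LEMMA 4.2.** *For every neighbourhood $\mathcal V$ of $I$ there is $\varepsilon>0$ such that $\{h:P_h\in\mathcal V\}$ is dense in $(0,\varepsilon)$.*

PROOF. By Lemma 4.1, each $P_r$ with $0<r<t_0$ has an open neighbourhood $\mathcal W_r$ such that $P_{t-s}\in\mathcal V$ whenever $0<s<t$ and $P_s,P_t\in\mathcal W_r$. By separability, countably many of these neighbourhoods cover $\{P_t:0<t<t_0\}$. By Baire's theorem, one of the sets $\{t:P_t\in\mathcal W_r\}$ is dense in some interval. Its positive differences are dense in $(0,\varepsilon)$, where $\varepsilon$ is the length of that interval. □

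Consequently, for any positive numbers $k_n\to0$ we can choose numbers $m_n$ with
$$0<m_n<k_n,\qquad P_{k_n+m_n}\to I. \tag{4.1}$$
Since $P_{k_n}1\ge P_{k_n+m_n}1$, we also find that $P_h1\to1$ locally uniformly as $h\downarrow0$. This supplies the mass condition each time Lemma 2.4 is used in this section.

**LEMMA 4.3.** *Suppose that $k_n\to0$, that (4.1) holds, and that $(P_{k_n})$ and $(P_{m_n})$ are locally tight. Then, along a subsequence, $P_{m_n}\to\theta$ and $P_{k_n}\to\theta^{-1}$ for some $\theta\in\operatorname{Aut}(D)$.*

PROOF. Fix a frame $(x_j)$. Pass to a subsequence along which $P_{k_n}(x_j,\cdot)$ and $P_{m_n}(x_j,\cdot)$ converge to probability measures, and write $\nu_j=\lim P_{k_n}(x_j,\cdot)$. By Lemma 2.2(a), for $u$ in a centred ball $B$, the exponents of $P_{m_n}$ converge locally uniformly to a function $\ell(x,u)$ that is affine in $x$.

Choose any points $y_j\in\operatorname{supp}\nu_j$. By (4.1), Lemma 2.3 applies to the measures $P_{k_n}(x_j,\cdot)$ and the functions
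$$y\mapsto1-\int(1-|z-x_j|)^+P_{m_n}(y,dz).$$
It gives $y_{j,n}\to y_j$ with $P_{m_n}(y_{j,n},\cdot)\to\delta_{x_j}$. Thus $\ell(y_j,u)=i\langle x_j,u\rangle$ on $B$. An affine relation among the $y_j$ would then give one among the $x_j$, so $(y_j)$ is a frame. By Lemma 2.2(c), $P_{m_n}$ converges to an invertible affine map $\theta$ with $\theta(y_j)=x_j$ and $\theta(D)\subseteq D$.

The limit $\theta$ does not depend on the choice of the $y_j$. Hence $\nu_j$ is the point mass at $\theta^{-1}(x_j)$. A second use of Lemma 2.2(c) gives $P_{k_n}\to\theta^{-1}$ and $\theta^{-1}(D)\subseteq D$. □

Define
$$G=\{g\in\operatorname{Aut}(D):P_{k_n}\to g\text{ for some positive numbers }k_n\to0\}. \tag{4.2}$$
This set contains $I$, is stable under products, and is closed in the affine group of $\mathbb R^d$. Its elements commute with every $P_t$, and hence with one another.

It is also stable under inversion. Let $P_{k_n}\to g\in G$ with $k_n\to0$, and choose $m_n$ as in (4.1). The sequence $(P_{k_n})$ is locally tight. Lemma 2.4, with $\mu_n=\sum_jP_{k_n}(x_j,\cdot)$ for a frame $(x_j)$, gives a locally tight subsequence of $(P_{m_n})$. Then Lemma 4.3 shows that $g^{-1}\in G$. So $G$ is a closed abelian subgroup of the affine group, and therefore a Lie group.

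**PROPOSITION 4.1.** *There are elements $\theta_h\in G$, $h>0$, such that $P_h\theta_h\to I$ as $h\downarrow0$.*

PROOF. For $n\ge1$, let $\mathcal V_n$ be the set of continuous kernels $K$ on $D$ such that
$$K(x,\{y:|y-x|\le2^{-n}\})\ge1-2^{-n}\qquad\text{for all }x\in D\text{ with }|x|\le n.$$
These sets form a decreasing base of closed neighbourhoods of $I$, and $\mathcal V_{n+1}\mathcal V_{n+1}\subseteq\mathcal V_n$. By induction,
$$\mathcal V_{i+1}\mathcal V_{i+2}\cdots\mathcal V_n\subseteq\mathcal V_i,\qquad n>i. \tag{4.3}$$
Choose numbers $\varepsilon_n\downarrow0$, smaller than $t_0$, that correspond to $\mathcal V_n$ in Lemma 4.2.

Fix a frame $(x_j)$. Let $p\ge2$ be so large that $|x_j|\le p$ and that any points $y_j\in D$ with $|y_j-x_j|\le2^{-p}$ form a frame. It suffices to find, for each $h\in(0,\varepsilon_{p+1})$, an element $\theta\in G$ with $P_h\theta\in\mathcal V_{p-1}$.

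Put $k_p=h$. Given $k_{n-1}\in(0,\varepsilon_n)$, choose $r_n>0$ such that $P_{r_n}\in\mathcal V_n$ and
$$k_n:=k_{n-1}-r_n\in(0,\varepsilon_{n+1}).$$
Let $h_n=r_{p+1}+\dots+r_n=h-k_n$. By (4.3), $P_{h_n}\in\mathcal V_p$, and $P_{h_n-h_i}\in\mathcal V_i$ for $n>i>p$. So, for $|x|\le i$ and compact $C$,
$$P_{h_n}(x,D\setminus C)\le2^{-i}+\sup_{y\in D,\ |y|\le i+1}P_{h_i}(y,D\setminus C).$$
This shows that $(P_{h_n})$ is locally tight.

Along a subsequence, the measures $\mu_n=\sum_jP_{h_n}(x_j,\cdot)$ converge. The limit charges the closed $2^{-p}$-ball about each $x_j$, so its support contains a frame. The measure $\mu_nP_{k_n}=\sum_jP_h(x_j,\cdot)$ does not depend on $n$. By Lemma 2.4, we may assume that $(P_{k_n})$ is locally tight.

Choose $m_n$ as in (4.1). Then
$$P_hP_{m_n}=P_{k_n+m_n}P_{h_n}. \tag{4.4}$$
The right-hand side is tight at every starting point. Since $P_h$ is full, a finite sum of measures $P_h(z,\cdot)$ has a frame in its support. By Lemma 2.4 again, we may assume that $(P_{m_n})$ is locally tight.

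Lemma 4.3 now gives $P_{m_n}\to\theta\in G$ along a subsequence. The right-hand side of (4.4) eventually belongs to $\mathcal V_p\mathcal V_p\subseteq\mathcal V_{p-1}$. Hence $P_h\theta\in\mathcal V_{p-1}$. □

It remains to replace $h\mapsto\theta_h$ by a homomorphism. For this we use the method of Hyers [6].

**LEMMA 4.4.** *Let $G$ be an abelian Lie group with identity $I$, and let $\theta:[0,\infty)\to G$ satisfy $\theta_0=I$. Suppose that $c(s,t):=\theta_s\theta_t\theta_{s+t}^{-1}\to I$ as $s,t\downarrow0$. Then there is a homomorphism $\tilde\theta:\mathbb R\to G$ with $\tilde\theta_t\theta_t^{-1}\to I$ as $t\downarrow0$.*

PROOF. The exponential map of $G$ is a homomorphism. Choose $\delta>0$ so that it maps the open $3\delta$-ball of the Lie algebra homeomorphically onto a neighbourhood of $I$. Choose $\tau>0$ so that $c(s,t)$ lies in the image of the open $\delta/2$-ball for $s,t\in[0,\tau]$.

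Define $\bar\theta_{t+n\tau}=\theta_t\theta_\tau^n$ for $t\in[0,\tau)$ and $n\in\mathbb Z$. The function $\bar\theta_s\bar\theta_t\bar\theta_{s+t}^{-1}$ has period $\tau$ in each variable. For $s,t\in[0,\tau)$ it equals $c(s,t)$ if $s+t<\tau$, and $c(s,t)c(s+t-\tau,\tau)^{-1}$ otherwise. So it equals $\exp\omega(s,t)$, where $|\omega|<\delta$ on $\mathbb R^2$ and $\omega(s,t)\to0$ as $s,t\downarrow0$. We have
$$\omega(s,s)+\omega(t,t)-\omega(s+t,s+t)=2\omega(s,t)-\omega(2s,2t), \tag{4.5}$$
because both sides have norm less than $3\delta$ and have the same exponential.

Put $b(t)=\sum_{n\ge0}2^{-n-1}\omega(2^nt,2^nt)$. By (4.5), the series for $b(s)+b(t)-b(s+t)$ telescopes to $\omega(s,t)$. Thus $\tilde\theta_t=\bar\theta_t\exp(-b(t))$ is a homomorphism. By dominated convergence, $b(t)\to0$ as $t\downarrow0$. □

**DEFINITION 4.1.** A *twist* of an affine semigroup $(R_t)$ on $D$ is a homomorphism $t\mapsto g_t$ from $(\mathbb R,+)$ into $\operatorname{Aut}(D)$ such that $g_sR_t=R_tg_s$ for all $s$ and $t$. It need not be continuous or measurable.

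**THEOREM 4.1.** *An affine semigroup $(P_t)$ on a state space $D$ satisfies Hypothesis 4.1 if and only if*
$$P_t=R_tg_t,\qquad t>0,$$
*where $(R_t)$ is a regular affine semigroup and $(g_t)$ is a twist of it. In that case $(R_t)$ is Feller, and the twist can be chosen with values in the group (4.2). If in addition $(P_t)$ is measurable, then $(P_t)$ is itself regular.*

PROOF. If the representation holds, Theorem 3.1 shows that $(R_t)$ is Feller and that Hypothesis 4.1 is satisfied.

Now assume the hypothesis. Let $\theta_h$ be given by Proposition 4.1, and put $\theta_0=I$ and $S_h=P_h\theta_h$. With $c$ as in Lemma 4.4,
$$S_{s+t}\,c(s,t)=S_sS_t\to I\qquad\text{as }s,t\downarrow0.$$
Let $s_n,t_n\to0$ and $c_n=c(s_n,t_n)$. For each point $x_j$ of a frame, apply Lemma 2.3 to the measures $S_{s_n+t_n}(x_j,\cdot)$ and the functions $1\wedge|c_n(\cdot)-x_j|$. We obtain $y_{j,n}\to x_j$ with $c_n(y_{j,n})\to x_j$. Therefore $c_n\to I$.

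Lemma 4.4 now provides a homomorphism $\tilde\theta:\mathbb R\to G$ such that $R_t:=P_t\tilde\theta_t\to I$ as $t\downarrow0$. The kernels $R_t$ form an affine semigroup, which is regular by Proposition 3.2. Take $g_t=\tilde\theta_{-t}$.

Finally, suppose that $(P_t)$ is measurable. The topology on continuous kernels has a metric computed from countably many values $Kf(x)$. So $t\mapsto P_t$ is a measurable map into a separable metric space. By Lusin's theorem, its restriction to some compact set $T\subset(0,t_0)$ of positive measure is continuous. Let $h_n\to0$ be positive. By Steinhaus's theorem, $h_n=t_n-s_n$ with $s_n,t_n\in T$ for large $n$. Every subsequence has a further subsequence along which $s_n$ and $t_n$ tend to the same point of $T$. Lemma 4.1 gives $P_{h_n}\to I$, and Proposition 3.2 applies. □

**EXAMPLE 4.1.** A twist can act on the noise. On $\mathbb R_+\times\mathbb R$, let $R_t(x,\cdot)$ be the law of $(x_1,x_2+\sqrt{tx_1}\,Z)$, where $Z$ is standard normal. For every additive function $a$, the maps $g_t(x)=(e^{2a(t)}x_1,e^{a(t)}x_2)$ form a twist of $(R_t)$.

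## 5. General affine semigroups

In this section Hypothesis 4.1 is dropped. We reduce to the nondegenerate case by discarding the directions that are never reached and those that are forgotten at once.

**THEOREM 5.1.** *Let $(P_t)$ be a zero-free affine semigroup on a state space $D\subseteq\mathbb R^d$. Then there are:*

- *a state space $E\subseteq\mathbb R^k$ with $k\le d$;*
- *a regular zero-free affine semigroup $(R_t)$ on $E$, with a twist $(g_t)$;*
- *a kernel $K$ from $D$ to $E$, and zero-free affine kernels $L_t$ from $E$ to $D$;*

*such that, for $s,t>0$,*
$$P_t=Kg_tL_t,\qquad L_{s+t}=R_sL_t,\qquad L_tK=R_t. \tag{5.1}$$
*If $(P_t)$ is measurable, one can take $g_t=I$. In that case $t\mapsto P_t(x,\cdot)$ is continuous on $(0,\infty)$.*

PROOF. *Step 1: the reduced semigroup.* Write $\ell_{P_t}(x,u)=\phi_t(u)+\langle x,\psi_t(u)\rangle$. Let $A_t$ be the affine hull of the supports of the measures $P_t(x,\cdot)$, $x\in D$. These affine spaces decrease with $t$. So they equal one space $A$ for small $t$, and all are contained in $A$. Put $D_0=D\cap A$, which spans $A$, and
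$$N=\{v\in A-A:\langle v,\psi_t(u)\rangle=0\text{ for all }t>0\text{ and all }u\}.$$
Let $\pi:A\to\mathbb R^k$ be an affine surjection whose fibres are the translates of $N$. Let $E$ be the closure of $\pi(D_0)$.

For $x\in A$ we can write
$$\phi_t+\langle x,\psi_t\rangle=\phi_t'+\langle\pi(x),\psi_t'\rangle,$$
with $\phi_t'$ and $\psi_t'$ continuous in $u$. By the definition of $N$, no nonzero vector of $\mathbb R^k$ is orthogonal to all the vectors $\psi_t'(u)$. By Lévy's theorem, the formula $M_t(\pi(x),\cdot)=P_t(x,\cdot)$, $x\in D_0$, extends to a zero-free affine kernel $M_t$ from $E$ to $D$. Its measures are carried by $D_0$.

Set $J_t=P_t\pi$ and $Q_t=M_t\pi$. These are zero-free affine kernels. We have
$$P_{s+t}=J_sM_t,\qquad M_{s+t}=Q_sM_t,\qquad J_{s+t}=J_sQ_t,\qquad Q_{s+t}=Q_sQ_t. \tag{5.2}$$
The first identity holds because $P_t=\pi M_t$ on $D_0$. It gives the second on $\pi(D_0)$, and then on $E$ by continuity. The last two follow by composing with $\pi$.

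*Step 2: nondegeneracy.* For small $t$ the kernel $J_{2t}=J_tQ_t$ is full, so $Q_t$ is full. Let $W_t$ be the span of the differences $y-y'$ with $Q_t(y,\cdot)=Q_t(y',\cdot)$. These spaces increase with $t$. So they equal one space $W$ for small $t$, and all contain $W$.

If $Q_{t/2}(y,\cdot)=Q_{t/2}(y',\cdot)$, then $M_t(y,\cdot)=M_t(y',\cdot)$ by (5.2). Comparing continuous logarithms gives $\langle y-y',\psi_t'\rangle\equiv0$. Hence $W$ is orthogonal to $\psi_t'(u)$ for all $t$ and $u$, and so $W=\{0\}$.

Thus $(Q_t)$ satisfies Hypothesis 4.1, and Theorem 4.1 gives $Q_t=R_tg_t$. If $(P_t)$ is measurable, then $t\mapsto Q_tf(y)$ is measurable for $y\in\pi(D_0)$, and by approximation for all $y\in E$. In that case we take $g_t=I$.

*Step 3: closing the entrance law.* Fix $x\in D$ and put $\nu_t=J_tg_{-t}(x,\cdot)$. By (5.2), $\nu_{s+t}=\nu_sR_t$. Let $K(x,\cdot)$ be the vague limit of $\nu_{s_n}$ along some sequence $s_n\downarrow0$. For $f\in C_0(E)$, Theorem 3.1 gives
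$$\nu_t(f)=\nu_{s_n}(R_{t-s_n}f)\to\int K(x,dy)R_tf(y).$$
Thus $\nu_t=K(x,\cdot)R_t$, and this tends weakly to $K(x,\cdot)$ as $t\downarrow0$. In particular $K$ is a Borel kernel, and $J_t=KQ_t$. For $x\in D_0$ we have $\nu_t=R_t(\pi(x),\cdot)$, so $K=\pi$ on $D_0$.

By (5.2), $P_t=KQ_{t/2}M_{t/2}=KM_t$. Put $L_t=g_{-t}M_t$. Then $P_t=Kg_tL_t$ and $L_{s+t}=R_sL_t$. Also $L_tK=g_{-t}M_t\pi=R_t$. When $g_t=I$, the formula $P_t=KR_{t-s}L_s$ for $t>s$ proves the continuity assertion. □

On convex state spaces the exit law $(L_t)$ can be closed as well.

**LEMMA 5.1.** *Let $D$ be convex. Let $K_n$ be zero-free affine kernels from $D$ to $D'$ that converge to nonzero measures at the points of a frame. Suppose there is no $u$ for which $\hat K_n(\cdot,u)\to0$ pointwise on $D$. Then $K_n$ converges to a zero-free affine kernel.*

PROOF. Let $\nu_j$ be the limits at the frame, and let $B$ be the largest centred ball on which no $\hat\nu_j$ vanishes. By Lemma 2.2(a) and Lévy's theorem, it is enough to prove that $B$ is the whole space.

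Otherwise some $\hat\nu_j$ vanishes at a point $u_0\in\partial B$. By Lemma 2.2(b), the functions $\hat K_n(x,\cdot)$ are equicontinuous when $x$ ranges over a compact set. Together with Lemma 2.2(a), this shows that $\hat K_n(\cdot,u_0)$ converges locally uniformly to a continuous function $f$. By assumption $f\not\equiv0$. Since $D$ is convex, the relatively open set $\{f\ne0\}$ contains a frame. The affine functions $\operatorname{Re}\ell_{K_n}(\cdot,u_0)$ have finite limits on this frame, and hence everywhere. So $f$ has no zero, which contradicts $\hat\nu_j(u_0)=0$. □

**THEOREM 5.2.** *Let $(P_t)$ be a zero-free affine semigroup on a convex state space $D$. Then there are a convex state space $E$, a regular zero-free affine semigroup $(R_t)$ on $E$ with a twist $(g_t)$, and zero-free affine kernels $K$ from $D$ to $E$ and $L$ from $E$ to $D$, such that*
$$P_t=Kg_tR_tL\quad(t>0),\qquad LK=I. \tag{5.3}$$
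*One can take $g_t=I$ if and only if $(P_t)$ is measurable.*

PROOF. We keep the notation of the proof of Theorem 5.1. The sets $D_0$ and $E$ are convex. Let $t_n\downarrow0$.

The zero-free affine kernels $KR_{t_n}=J_{t_n}g_{-t_n}$ converge to $K$ at every point. Each measure $K(x,\cdot)$ is nonzero because $J_t=KQ_t$, and it is a point mass when $x\in D_0$. By Lemma 5.1, $K$ is a zero-free affine kernel.

Choose $r>0$ so that $R_r$ is full. We have
$$R_rL_{t_n}=R_{t_n}L_r\to L_r,$$
and $L_{t_n}1=R_{t_n}1\to1$ locally uniformly. By Lemma 2.4, a subsequence of $(L_{t_n})$ converges to probability measures on a frame. If $\hat L_{t_n}(\cdot,u)$ tended to zero pointwise along it, we would get $\hat L_r(\cdot,u)=0$, which is impossible. By Lemma 5.1, the subsequence converges to a zero-free affine kernel $L$, whose measures are carried by $D_0$.

Passing to the limit in $R_sL_{t_n}=R_{t_n}L_s$ gives $R_sL=L_s$. Passing to the limit in $L_{t_n}\pi=R_{t_n}$ gives $LK=L\pi=I$. This proves (5.3). The last assertion follows from Theorem 5.1 and the continuity of $t\mapsto KR_tL(x,\cdot)$. □

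In particular, a measurable zero-free affine semigroup on a convex set converges to the idempotent kernel $KL$ as $t\downarrow0$. We do not know whether the exit law in Theorem 5.1 can always be closed when $D$ is not convex.

**EXAMPLE 5.1.** The example in [5], Remark 2.11, has $E$ equal to a point. For another example, take $D=\mathbb R_+\times\mathbb R$, $E=\mathbb R_+$ and $K(x,\cdot)=\delta_{x_1}$. Let $L(y,\cdot)$ be the law of $(y,\sqrt y\,Z)$, and let $(R_t)$ be the semigroup of a continuous state branching process with immigration. Under $KR_tL$, the second coordinate is drawn afresh at every instant.

**EXAMPLE 5.2.** The reduction in Theorem 5.1 needs the zero-free assumption. Let $p$ be a Schwartz probability density on $\mathbb R$ with $\hat p$ supported in $(-1,1)$, and put $H(x,\cdot)=\sum_{k\in\mathbb Z}p(x+k)\delta_{x+k}$. Poisson summation gives
$$\hat H(x,u)=\sum_{k\in\mathbb Z}\hat p(u-2\pi k)e^{2\pi ikx}.$$
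At most one term is nonzero, so $H$ is an affine probability kernel. It is idempotent, so $P_t=H$ defines an affine semigroup. This semigroup identifies states modulo the lattice $\mathbb Z$, and its reduced state space is a circle.

## 6. The canonical state space and skew convolution semigroups

Throughout this section $D=\mathbb R_+^m\times\mathbb R^n$. The regular zero-free affine semigroups on such spaces are parametrized explicitly in [5], Theorem 2.7. We use one part of that theorem: such a semigroup maps each function $e_w$, $w\in U$, to a nonzero multiple of some $e_{w'}$, $w'\in U$.

**THEOREM 6.1.** *A family $(P_t)_{t>0}$ of kernels on $\mathbb R_+^m\times\mathbb R^n$ is a zero-free affine semigroup if and only if $P_t=Kg_tR_tL$, where:*

(i) *$(R_t)$ is a regular zero-free affine semigroup on $E=\mathbb R_+^p\times\mathbb R^q$, for some $p\le m$ and $q\le n$;*

(ii) *$(g_t)$ is a twist of $(R_t)$;*

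(iii) *$K$ and $L$ are zero-free affine kernels from $D$ to $E$ and from $E$ to $D$, with $LK=I$.*

*The semigroup is measurable if and only if it has such a representation with $g_t=I$.*

PROOF. Suppose that (i)–(iii) hold. The semigroup law is immediate. By the result just quoted, $g_tR_tLe_{iu}$ is a nonzero multiple of a function $e_w$ that is bounded on $E$. By (2.1),
$$K(x,\cdot)*K(x',\cdot)=K(x+x',\cdot)*K(0,\cdot). \tag{6.1}$$
So the continuous function $f=Ke_w$ satisfies $f(x)f(x')=f(x+x')f(0)$. It is not identically zero, since $Lf=e_w$. Hence $f(0)\ne0$. The function $f/f(0)$ is continuous and multiplicative on $D$, so it is an exponential. Thus $P_t$ is a zero-free affine kernel.

For the converse we apply Theorem 5.2 and identify $E$ up to an affine isomorphism. Let $F\cong\mathbb R_+^r\times\mathbb R^n$ be the smallest face of $D$ containing $D_0$. The convex set $D_0$ meets the relative interior of $F$. The affine function $\operatorname{Re}\ell_K(\cdot,u)$ is nonpositive on $F$ and vanishes on $D_0$, so it vanishes on $F$. Therefore $K(x,\cdot)=\delta_{\kappa(x)}$ for $x\in F$, where $\kappa$ is an affine map.

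Since $LK=I$, the probability measure $L(y,\cdot)$ is carried by $\{x\in F:\kappa(x)=y\}$. In particular $E=\kappa(F)$. After translating $E$, we may suppose that $\kappa$ is linear. Put $W=\kappa(\{0\}\times\mathbb R^n)$. For $\xi\in\mathbb R^r$, let $\kappa_1\xi$ be the orthogonal projection of $\kappa(\xi,0)$ onto $W^\perp$. Then $E=C\oplus W$ with $C=\kappa_1(\mathbb R_+^r)$. It remains to show that the cone $C$ is isomorphic to an orthant.

For $y\in C$, let $\rho_y$ be the marginal of $L(y,\cdot)$ on $\mathbb R_+^r$. Let $\sigma(y)\in\mathbb R_+^r$ be the mean of the probability measure proportional to $e^{-(\xi_1+\dots+\xi_r)}\rho_y(d\xi)$. Then $\sigma$ is continuous and $\kappa_1\sigma(y)=y$. As in (6.1), $\rho_y*\rho_{y'}=\rho_{y+y'}*\rho_0$. Thus $\sigma_0=\sigma-\sigma(0)$ is additive on $C$ and extends to a linear map on the span of $C$. For $y\in C$ it satisfies
$$\kappa_1\sigma_0(y)=y,\qquad\sigma_0(y)=\lim_{j\to\infty}\sigma(jy)/j\in\mathbb R_+^r.$$

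Consequently $\Pi=\sigma_0\circ\kappa_1$ is a positive projection of $\mathbb R^r$, and $C$ is isomorphic to the positive cone of its range. In the induced order this range is an Archimedean vector lattice, in which the supremum of $\xi$ and $\xi'$ is $\Pi(\xi\vee\xi')$. Every finite-dimensional Archimedean vector lattice is isomorphic to some $\mathbb R^p$ with the coordinatewise order ([12], Section II.3). Hence $C\cong\mathbb R_+^p$ with $p\le r\le m$, and $q=\dim W\le n$. □

We turn to the setting of [4], Section 3. Let $(Q_t)$ be a regular affine semigroup of probability kernels on $D$ that is *homogeneous*, meaning $\hat Q_t(x,u)=\exp\langle x,\psi_t(u)\rangle$. An associated *skew convolution semigroup* is any family $(\gamma_t)$ of probability measures on $D$ with
$$\gamma_{s+t}=(\gamma_sQ_t)*\gamma_t. \tag{6.2}$$
As in [4], it is called *regular* if
$$\hat\gamma_t(u)=\exp\int_0^tF(\psi_s(u))\,ds, \tag{6.3}$$
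where $e^F$ is the Fourier–Laplace transform of an infinitely divisible law on $D$. Consider the linear space
$$N_Q=\{v\in\{0\}\times\mathbb R^n:Q_t(v,\cdot)=\delta_v\text{ for all }t\}.$$

**THEOREM 6.2.** *The skew convolution semigroups associated with $(Q_t)$ are exactly the families*
$$\gamma_t=\gamma_t^0*\delta_{a(t)},$$
*where $(\gamma_t^0)$ is a regular skew convolution semigroup and $a:\mathbb R\to N_Q$ is additive. If $N_Q=\{0\}$, or if $t\mapsto\gamma_t$ is measurable, then $(\gamma_t)$ is regular.*

PROOF. The identity $Q_t(x+y,\cdot)=Q_t(x,\cdot)*Q_t(y,\cdot)$ shows that every such family satisfies (6.2). It also shows that any solution of (6.2) defines an affine semigroup $P_t(x,\cdot)=Q_t(x,\cdot)*\gamma_t$. We do not assume that $\hat\gamma_t$ is free of zeros.

By (6.2), $|\hat\gamma_t|\ge|\hat\gamma_1|$ for $t\le1$. So these characteristic functions have no zeros on a common centred ball. Since $\psi_t(u)\to iu$, the kernel $P_t$ is injective for small $t$. It is also full for small $t$, because $Q_t$ is. Theorem 4.1 gives $P_t=R_tg_t$ with $g_t\in G$, and with $g_t=I$ in the measurable case.

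Let $g\in G$, and let $P_{k_n}\to g$ with $k_n\to0$. Then $\gamma_{k_n}=P_{k_n}(0,\cdot)\to\delta_v$, where $v=g(0)$. Since $Q_{k_n}\to I$, the map $g$ is translation by $v$. From $g(D)=D$ we get $v\in\{0\}\times\mathbb R^n$. The identity $Q_t(v,\cdot)*Q_t(-v,\cdot)=\delta_0$ makes $Q_t(v,\cdot)$ a point mass. Commutation of $g$ with $P_t$ at the origin reads $Q_t(v,\cdot)*\gamma_t=\delta_v*\gamma_t$. Hence $v\in N_Q$.

Thus $g_t$ is translation by $a(t)$, where $a:\mathbb R\to N_Q$ is additive. The measures $\gamma_t^0:=R_t(0,\cdot)=\gamma_t*\delta_{-a(t)}$ satisfy (6.2), so
$$\hat\gamma^0_{t+h}(u)=\hat\gamma_t^0(u)\,\gamma_h^0(e_{\psi_t(u)}).$$
Let $F(w)=\eta_w(0)$, with $\eta_w$ given by (2.2) for $(R_t)$. This function is continuous on $U=U_1$. The continuous function $t\mapsto\hat\gamma_t^0(u)$ then has the continuous right derivative $\hat\gamma_t^0(u)F(\psi_t(u))$. This yields (6.3) for $\gamma^0$.

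Finally, for each $c>0$ the continuous function $e^{cF}$ is the limit of the transforms of $(\gamma^0_{c/j})^{*j}$ as $j\to\infty$. So it is the transform of a law on $D$, and the law with transform $e^F$ is infinitely divisible. □

On the half plane, $Q_t((0,x_2),\cdot)$ is the point mass at $(0,e^{\beta_{22}t}x_2)$ for a constant $\beta_{22}$; see [4], Proposition 2.1 and Corollary 2.1. Theorem 6.2 therefore gives the following strengthening of [4], Theorem 3.1.

**COROLLARY 6.1.** *Let $D=\mathbb R_+\times\mathbb R$. If $\beta_{22}\ne0$, every skew convolution semigroup associated with $(Q_t)$ is regular. If $\beta_{22}=0$, every one is obtained from a regular one by adding an additive function of time to the second coordinate.*
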